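\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jinf}{\mathcal{J}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\un}{\underline{n}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ext}{Ext}
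\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\git}{/\!\!/}

\title[Jets and reduction for double Poisson algebras]{When do jets commute with reduction\\ for double Poisson algebras?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozec, Fairon and Moreau compared jets with Poisson and Hamiltonian reduction by means of two commutative cubes. In each cube, one corner consists of two Poisson vertex algebras joined by a morphism. We classify the smooth algebras for which this morphism is an isomorphism in every dimension, and we decide when it is one for each deformed preprojective algebra and each dimension vector. For the free algebra on $m$ generators in dimension $N$, we decide the question for all $(N,m)\neq(4,2)$. We also show that derivatives of traces do not generate the invariants of arcs of four $4\times4$ matrices.
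\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the morphism which compares the jets of a moduli space of representations with the invariants of the jets of representations. We work over $\C$.

\subsection{}
Let $\AA$ be a finitely generated double Poisson algebra and put $\AA_N=\C[\Rep(\AA,N)]$. The main theorem of Bozec, Fairon and Moreau \cite[Theorem 1.3]{BFM} arranges the representation functor, the jet functor $\Jinf$ and Poisson reduction into a commutative cube. The last corner of this cube is split. Reducing before or after taking jets gives two Poisson vertex algebras, which are related by a morphism
\begin{equation}\label{Eq:corner}
j_{\AA,N}\colon\ \Jinf\big(\AA_N^{\GL_N}\big)\twoheadrightarrow (\Vect_\infty\AA)^{\tr}_N\hookrightarrow(\Jinf\AA_N)^{\Jinf\GL_N}.
\end{equation}
The middle term is the subalgebra generated by the elements $\partial^k\tr(a)$, $a\in\AA$. It is the part of the target described by the $H_0$-Poisson vertex structures of \cite{BFM}. We say that the cube \emph{closes} in dimension $N$ if $j_{\AA,N}$ is an isomorphism. This property does not depend on the double bracket.

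The same morphism exists for any action of a reductive group. It is an isomorphism for the adjoint representation, by Ra\"is and Tauvel \cite{RT}. Linshaw, Schwarz and Song \cite{LSS} gave criteria when the quotient is smooth or a complete intersection, and examples where the morphism is not injective or not surjective. Linshaw and Song \cite{LS} proved that it is an isomorphism for any number of vectors and covectors of $\GL_N$. Recently, Nichols \cite{Ni} proved that it is surjective for any number of vectors of $\SO_n$, which for $n=3$ covers tuples of $2\times2$ matrices. The failures of surjectivity for linear actions that we know of \cite{LSS,Ni} involve disconnected stabilisers, whereas all stabilisers in $\Rep(\AA,N)$ are connected.

\subsection{}
We call an algebra \emph{smooth} if it is finitely generated and formally smooth. Free algebras, path algebras and group algebras of free groups of finite rank are examples.

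\begin{theorem}[see Section \ref{S:smooth}]\label{T:smooth}
For a smooth algebra $\AA$, the following are equivalent:
\begin{enumerate}
\item[(a)] the cube closes in every dimension;
\item[(b)] $j_{\AA,N}$ is surjective for every $N$;
\item[(c)] $j_{\AA,N}$ is injective for every $N$;
\item[(d)] $\Rep(\AA,N)\git\GL_N$ is smooth for every $N$;
\item[(e)] $\dim\Ext^1_\AA(S,S)\leq1$ for every finite-dimensional simple module $S$.
\end{enumerate}
For a path algebra $\C Q$, they hold if and only if each strongly connected component of $Q$ is a vertex without arrows or an oriented cycle.
\end{theorem}

The first two terms of \eqref{Eq:corner} are identified in \cite[\S6.5]{BFM}. By the theorem, this identification requires a hypothesis: for a smooth algebra, it is valid in all dimensions exactly under (e).

\subsection{}
For free algebras we can fix the dimension. Write $j_{N,m}$ for \eqref{Eq:corner} when $\AA=\C\langle x_1,\dots,x_m\rangle$. It is an isomorphism if $N=1$ or $m=1$.

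\begin{theorem}[see Sections \ref{S:inv}, \ref{S:rel} and \ref{S:small}]\label{T:free}
Let $N,m\geq2$.
\begin{enumerate}
\item If $N=2$ and $m\leq5$, or if $(N,m)=(3,2)$, then $j_{N,m}$ is an isomorphism.
\item In all other cases, except possibly $(N,m)=(4,2)$, it is not injective.
\item If $N\geq4$ and $N+2m\geq12$, it is not surjective.
\end{enumerate}
\end{theorem}

Part (3) says that the first fundamental theorem for matrix invariants is false for arcs. In part (1), what is new is injectivity for four and five $2\times2$ matrices. Surjectivity for $N=2$ is Nichols' theorem, and the case $(3,2)$ follows by the method of \cite{LSS}.

\subsection{Example}
Let $Q$ have vertices $0,1$, three arrows $0\to1$ and two loops at $1$. The path algebra of the double $\overline Q$ carries Van den Bergh's double Poisson bracket. For the dimension vector $(1,3)$, formula \eqref{Eq:F} below gives an explicit element of the reduced Poisson vertex algebra which is not a polynomial in derivatives of traces. If the loops are removed, one recovers a case of the example of \cite[\S7.2]{BFM}, where the cube closes.

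\subsection{}
The second cube \cite[Theorem 1.4]{BFM} concerns Hamiltonian reduction. For a double quiver, its last corner is the morphism
\begin{equation}\label{Eq:ham}
\Jinf\big(\PP_{\un}^{\GL_{\un}}\big)\longrightarrow(\Jinf\PP_{\un})^{\Jinf\GL_{\un}},
\end{equation}
where $\PP=\Pi^\zeta(Q)$ is the deformed preprojective algebra and $\PP_{\un}=\C[\Rep(\PP,\un)]$.

\begin{theorem}[see Section \ref{S:ham}]\label{T:ham}
For any quiver $Q$, parameter $\zeta$ and dimension vector $\un$, the following are equivalent: \eqref{Eq:ham} is an isomorphism; \eqref{Eq:ham} is surjective; the scheme $\Rep(\PP,\un)$ is smooth.
\end{theorem}

\subsection{Organization of the article}
Section \ref{S:prel} reduces our questions to local models. The obstructions to surjectivity and injectivity are constructed in Sections \ref{S:inv} and \ref{S:rel}, and Theorem \ref{T:smooth} is deduced in Section \ref{S:smooth}. Section \ref{S:small} contains the positive part of Theorem \ref{T:free}. Hamiltonian reduction is treated in Section \ref{S:ham}. The cases that we could not decide are listed in Section \ref{S:open}.

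\section{Preliminary notions}\label{S:prel}

\subsection{Jets and invariants}
The jet algebra $\Jinf C$ of a commutative algebra $C$ is the universal differential algebra generated by $C$. It is graded by \emph{weight}, with $\partial^kf$ of weight $k$ for $f\in C$. Its components of weights $0$ and $1$ are $C$ and the module of K\"ahler differentials $\Omega_C$. We write $f'=\partial f$ and $f(t)=\sum_k\partial^kf\,t^k/k!$. The map $f\mapsto f(t)$ is an algebra morphism $C\to(\Jinf C)[[t]]$. The scheme of $n$-jets of $Y$ is denoted by $\J_nY$.

If a reductive group $G$ acts on an affine scheme $Y$ of finite type, we have the natural morphism
\[
j_Y\colon\Jinf(\C[Y]^G)\longrightarrow(\Jinf\C[Y])^{\Jinf G}.
\]
If $Y'$ is an equivariant retract of $Y$, then $j_{Y'}$ is a retract of $j_Y$. So injectivity and surjectivity each pass from $Y$ to $Y'$. This applies to a direct summand of a $G$-module, and in particular to the deletion of arrows from a quiver.

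\subsection{Local models}
A $G$-morphism $Y'\to Y$ is \emph{excellent} if $Y'\git G\to Y\git G$ is \'etale and $Y'=Y\times_{Y\git G}Y'\git G$.

\begin{definition}
Let $Gy\subset Y$ be a closed orbit with stabiliser $H$. A \emph{local model} at $y$ is a closed subscheme $S$ of an $H$-module, defined by a homogeneous $H$-stable ideal, with the following property. There are an affine $H$-scheme $S'$, a fixed point $s\in S'$, and excellent morphisms $G\times^HS'\to Y$ and $S'\to S$ which send $s$ to $y$ and to $0$.
\end{definition}

The next lemma is the argument of \cite[\S3]{LSS}. We repeat it because we need it for the kernel alone, and for singular schemes.

\begin{lemma}\label{L:local}
Assume that a local model is given at each closed orbit of $Y$. Then $j_Y$ is injective (resp.\ surjective) if and only if $j_S$ is so for each of these models $S$.
\end{lemma}

\begin{proof}
The jet functor commutes with \'etale base change. Taking invariants commutes with flat base change over $\C[Y]^G$, since the invariants form the kernel of a $\C[Y]^G$-linear map. Hence $j_{Y'}=\C[Y']^G\otimes_{\C[Y]^G}j_Y$ if $Y'\to Y$ is excellent. Next, $\Jinf(G\times S')\to\Jinf(G\times^HS')$ is a $\Jinf H$-torsor. Taking invariants under $\Jinf G$ and $\Jinf H$ in the two possible orders identifies $j_{G\times^HS'}$ with $j_{S'}$.

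By faithful flatness, $\ker j_Y$ vanishes at the image of $y$ in $Y\git G$ if and only if $\ker j_S$ vanishes at the origin of $S\git H$. As $\ker j_S$ is a graded $\C[S]^H$-module, this means that it is zero. Closed orbits account for all closed points of $Y\git G$, so the claim for kernels follows. Cokernels are treated in the same way.
\end{proof}

\subsection{Local quivers}\label{ss:quiver}
We recall some standard facts from \cite{LB,LP}. Let $\AA$ be smooth. Then $\Rep(\AA,N)$ is smooth, and its closed orbits correspond to the semisimple modules $M=\bigoplus_iS_i^{\oplus n_i}$, with the $S_i$ simple and pairwise non-isomorphic. By Luna's slice theorem \cite{Lu}, a local model at $M$ is the $\GL_{\un}$-module $\Ext^1_\AA(M,M)=\Rep(Q_M,\un)$. The \emph{local quiver} $Q_M$ has $\dim\Ext^1_\AA(S_i,S_k)$ arrows from $i$ to $k$.

The free algebra on $m\geq2$ generators has infinitely many simple modules in each positive dimension, and
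\begin{equation}\label{Eq:ext}
\dim\Ext^1(S_i,S_k)=(m-1)\dim S_i\dim S_k+\delta_{ik}.
\end{equation}
Finally, the invariants of $\Rep(Q,\un)$ are generated by the traces of oriented cycles, for any quiver $Q$.

\section{Invariants which do not come from traces}\label{S:inv}

Let $\Gamma$ be the quiver with vertices $0,1$, three arrows in each direction between them, and four loops at $1$. Take the dimension vector $(1,3)$. A representation consists of $3\times3$ matrices $v,\phi,X_1,\dots,X_4$, where the columns of $v$ and the rows of $\phi$ represent the arrows between $0$ and $1$. An element $(c,g)\in\GL_1\times\GL_3$ acts by
\[
(v,\phi,X_a)\longmapsto(c^{-1}gv,\ c\,\phi g^{-1},\ gX_ag^{-1}).
\]
Writing $\adj$ for the adjugate matrix, we define in the jet algebra
\begin{align}
u_{ab}(X)&=\tr(X_aX_b'-X_bX_a'),\notag\\
s_{ab}&=\det(v)\,u_{ab}(X)+2\tr\big([X_a,X_b]\,v'\adj(v)\big),\notag\\
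\bar s_{ab}&=\det(\phi)\,u_{ab}(X)-2\tr\big([X_a,X_b]\adj(\phi)\,\phi'\big),\notag\\
F&=\sum_{\pi\in\mathfrak S_4}\sgn(\pi)\,s_{\pi(1)\pi(2)}\,\bar s_{\pi(3)\pi(4)}.\label{Eq:F}
\end{align}
To \emph{subdivide} the loop $X_a$ means to replace it by two arrows through a new vertex of dimension $1$. We then substitute $X_a=y_az_a$, where the column $y_a$ and the row $z_a$ represent the new arrows.

\begin{proposition}\label{P:F}
The element $F$ is invariant under the jet group, and it is not in the image of $j$. The same holds after subdividing any of the loops.
\end{proposition}

\begin{proof}
Where $v$ and $\phi$ are invertible, we have
\[
(v^{-1}X_bv)'=v^{-1}\big(X_b'+[X_b,v'v^{-1}]\big)v,\qquad
(\phi X_b\phi^{-1})'=\phi\big(X_b'-[X_b,\phi^{-1}\phi']\big)\phi^{-1}.
\]
It follows that
\[
s_{ab}=\det(v)\,u_{ab}(v^{-1}Xv),\qquad \bar s_{ab}=\det(\phi)\,u_{ab}(\phi X\phi^{-1}).
\]
The arcs $v^{-1}X_av$ and $\phi X_a\phi^{-1}$ are unchanged by the jet group, and so is $\det(v)\det(\phi)$. Thus $F$ is invariant on a dense open set, hence everywhere.

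Let $h_1,h_2$ be an orthonormal basis of the traceless diagonal matrices for the trace form, and put $(H_1,H_2,H_3,H_4)=(h_1,th_1,h_2,th_2)$. For a function $f$ on arcs, set
\[
\ell(f)=\sum_{\pi\in\mathfrak S_4}\sgn(\pi)\,f\big(v=1,\ \phi=1,\ X_a=H_{\pi(a)}\big).
\]
We have $u_{12}(H)=u_{34}(H)=1$, and the other $u_{ab}(H)$ with $a<b$ vanish. So $F(1,1,H)=8$. Since $F$ is alternating in the $X_a$, we get $\ell(F)=24\cdot8\neq0$.

The image of $j$ is spanned by products of factors $\partial^k\tr(w)$ and $\partial^k(\phi wv)_{pq}$, where $w$ is a word in the $X_a$. Now $F$ is linear in each $X_a$ and cubic in $v$. If it were in the image, it would be a combination of products in which each $X_a$ occurs once and exactly three factors are of the second kind. We claim that $\ell$ kills each such product. If one of its words has length at least $2$, then the product is symmetric in two of the $X_a$ on diagonal arcs, and the alternating sum vanishes. Otherwise, the three factors of the second kind contain at most three letters. Some factor is then $\partial^k\tr(X_a)$, which vanishes on traceless arcs. This proves the claim, so $F$ is not in the image.

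After subdivision, $F$ is still invariant, and the traces of cycles are obtained from the previous ones by the substitution $X_a=y_az_a$. An expression for $F$ would give an identity as above, valid when the subdivided $X_a$ are of the form $y_az_a$. Such arcs include all $t^kE_{pq}$, and both sides are linear in $X_a$. The identity would therefore hold for all arcs, which we have excluded.
\end{proof}

\begin{corollary}\label{C:nonsurj}
If $m\geq2$, $N\geq4$ and $N+2m\geq12$, then $j_{N,m}$ is not surjective.
\end{corollary}

\begin{proof}
Put $k=\max(4-m,0)$ and $d=N-3-k$. The hypothesis gives $(m-1)d\geq3$. Take $M=S_0\oplus S_1^{\oplus3}\oplus T_1\oplus\dots\oplus T_k$, with pairwise non-isomorphic simple modules, $S_0$ of dimension $d$ and the others of dimension $1$. By \eqref{Eq:ext}, deleting arrows from $Q_M$ yields $\Gamma$ with $k$ subdivided loops. We conclude by Proposition \ref{P:F} and Lemma \ref{L:local}.
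\end{proof}

\section{Relations between derivatives of traces}\label{S:rel}

Let $C=\C\oplus C_+$ be a positively graded algebra and $E=C_+/C_+^2$. There is a linear map
\begin{equation}\label{Eq:wedge}
\Omega_C\longrightarrow\Lambda^2E,\qquad g'\mapsto0,\quad fg'\mapsto\bar f\wedge\bar g\qquad(f,g\in C_+),
\end{equation}
because these formulas respect the Leibniz rule. We use it to detect two elements of $\ker j$. Both are of a known kind: see \cite{DFMM} for nilpotents in jets of toric varieties, and \cite[\S6]{LSS} for six vectors of $\mathrm{SL}_3$.

\begin{proposition}\label{P:noninj}
The morphism $j_{N,m}$ is not injective in each of the following cases: $N\geq3$ and $m\geq3$; $N\geq5$ and $m=2$; $N=2$ and $m\geq6$.
\end{proposition}

\begin{proof}
Consider an oriented triangle with two parallel arrows on each side, and the dimension vector $(1,1,1)$. Call the arrows $a_p,b_q,c_r$, with $p,q,r\in\{0,1\}$. The eight invariants $z_{pqr}=a_pb_qc_r$ form a basis of $E$. The element
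\[
\sum_{p,q,r}(-1)^{p+q+r}z_{pqr}\,z'_{1-p,1-q,1-r}
\]
has a nonzero image under \eqref{Eq:wedge}. Its image under $j$ is the derivative at $t=0$ of
\[
\prod_{e\in\{a,b,c\}}\big(e_0(0)e_1(t)-e_1(0)e_0(t)\big).
\]
This product is divisible by $t^3$, so $j$ is not injective. By \eqref{Eq:ext}, the triangle is contained in the local quiver of a sum of three distinct simple modules of dimensions $(1,1,N-2)$ if $m\geq3$, or $(2,2,N-4)$ if $m=2$. Lemma \ref{L:local} gives the first two cases.

For $N=2$ and $m\geq6$, pass to the summand $\mathfrak{sl}_2^{\,6}$, viewed as the space of $3\times6$ matrices $X$. The maximal minors $\theta_I$ are invariant. They are linearly independent in $E$, as there are no linear invariants. Laplace expansion gives
\[
\det\begin{pmatrix}X(0)\\X(t)\end{pmatrix}=\sum_{|I|=3}\epsilon(I)\,\theta_I(0)\,\theta_{I^c}(t),\qquad\epsilon(I^c)=-\epsilon(I)=\pm1.
\]
The left side is divisible by $t^3$. So $j$ kills $\sum_I\epsilon(I)\theta_I\theta'_{I^c}$, which \eqref{Eq:wedge} shows to be nonzero.
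\end{proof}

\section{Poisson reduction for smooth algebras}\label{S:smooth}

\subsection{Quivers of cyclic type}
We say that a quiver is of \emph{cyclic type} if each of its strongly connected components is a vertex without arrows or an oriented cycle.

\begin{lemma}\label{L:cycle}
If $Q$ is of cyclic type and $Y=\Rep(Q,\un)$, then $Y\git\GL_{\un}$ is an affine space and $j_Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Number the components so that arrows between different components increase the index. Let $\tau\in\C^\times$ act by $\tau^k$ at the vertices of the $k$-th component. This scales those arrows with positive weights and fixes the others. So no invariant involves those arrows or their derivatives, and $j_Y$ is a tensor product over the components.

We may thus assume that $Q$ is a cycle $V_0\to\dots\to V_{l-1}\to V_0$, with $r=\dim V_0$ minimal. Let $P$ be the product of the arrows around the cycle at $V_0$, and let $\chi\colon Y\to\C^r$ be its characteristic polynomial. Fix decompositions $V_i=V_0\oplus K_i$. Define a section $\sigma$ of $\chi$ as follows: all arrows vanish on the $K_i$, and they act on $V_0$ by the identity, except for the last one, which acts by the companion matrix.

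Let $x$ be an arc such that $P(0)$ is invertible and has a cyclic vector. Write $P=\beta_i\alpha_i$, where $\alpha_i$ is the part of the cycle from $0$ to $i$. Then $V_i[[t]]=\operatorname{im}\alpha_i\oplus\ker\beta_i$, and this decomposes $x$ into two subrepresentations over $\C[[t]]$. A cyclic vector of $P(0)$ is cyclic for $P(t)$. Hence $x$ is conjugate under the jet group to the sum of $\sigma\chi(x)$ and a representation on the $K_i[[t]]$. Since $K_0=0$, the latter is contracted to zero by letting $\tau$ act by $\tau^i$ on $K_i$. So $f(x)=f(\sigma\chi(x))$ for every invariant $f$, and by density this holds for all arcs.

Therefore $\chi^*$ is a bijection from $\Jinf\C[\C^r]$ onto the invariants. In weight $0$ it identifies the quotient with $\C^r$, so $\chi^*=j_Y$.
\end{proof}

\subsection{Proof of Theorem \ref{T:smooth}}
Suppose that (e) fails, so that $m=\dim\Ext^1_\AA(S,S)\geq2$ for some simple $S$. The local model at $S^{\oplus n}$ is $\Mat_n^m$ with the action of $\GL_n$. For $n=8$, Corollary \ref{C:nonsurj}, Proposition \ref{P:noninj} and Lemma \ref{L:local} show that (a), (b) and (c) fail. Condition (d) fails because $\Mat_n^m\git\GL_n$ is singular at the origin for $n\geq3$ \cite{LP}.

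Now assume (e). We claim that every local quiver is of cyclic type. Otherwise, some strongly connected component of a local quiver has $r$ vertices and $a>r$ arrows. Let $M$ be the sum of the corresponding simple modules, each taken once. The local model at $M$ is $\C^a$ with an action of $(\C^\times)^r$. A point with nonzero coordinates is a simple representation of the component. Its orbit is closed, its stabiliser is $\C^\times$, and its normal space has dimension $a-r+1\geq2$. Such points are dense, and excellent morphisms preserve these three properties. We obtain a semisimple $\AA$-module $S$ with automorphism group $\C^\times$ and $\dim\Ext^1_\AA(S,S)\geq2$. This module is simple, contradicting (e). The claim follows, and Lemmas \ref{L:cycle} and \ref{L:local} give (a)--(d).

Finally, let $\AA=\C Q$. Up to reversing all arrows, $Q$ is the local quiver at the sum of the vertex simple modules. So (e) forces $Q$ to be of cyclic type. Conversely, $\Rep(\C Q,N)$ is the disjoint union of the schemes $\GL_N\times^{\GL_{\un}}\Rep(Q,\un)$, so Lemma \ref{L:cycle} gives (d). \qed

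\section{Free algebras in small dimension}\label{S:small}

Parts (2) and (3) of Theorem \ref{T:free} are Proposition \ref{P:noninj} and Corollary \ref{C:nonsurj}. This section proves part (1).

\subsection{Two matrices of size three}
We follow the method of \cite[\S4]{LSS}. It rests on two theorems. By Boutot \cite{Bo}, rational singularities pass to quotients by reductive groups. By Musta\c t\u a \cite{Mu}, if a variety $Z$ is a local complete intersection with rational singularities, then each $\J_nZ$ is an integral local complete intersection of dimension $(n+1)\dim Z$.

\begin{proposition}
The morphism $j_{3,2}$ is an isomorphism.
\end{proposition}

\begin{proof}
The quotient $Z=\Mat_3^2\git\GL_3$ is a hypersurface \cite{Te}, so Musta\c t\u a's theorem applies to it. Over the open set $Z^\circ$ of simple modules, the quotient map is a $\PGL_3$-torsor, and its $n$-jets form a $\J_n\PGL_3$-torsor. Since $\J_nZ$ is integral, $j_{3,2}$ is injective. Moreover, each invariant descends to $\J_nZ^\circ$ for some $n$. As $\J_nZ$ is Cohen--Macaulay, it remains to show that the complement of $\J_nZ^\circ$ has codimension at least $2$.

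Write the local model at a non-simple semisimple module as $W_0\oplus W$, where the stabiliser $H$ acts trivially on $W_0$ and $W^H=0$. The corresponding Luna stratum is locally $W_0\times\{0\}$. The local quiver is symmetric, so $W$ has a nondegenerate invariant quadratic form $q$. By \eqref{Eq:ext}, we have $\dim W\geq4$ and $d:=\dim W\git H\geq3$ for each of the four non-simple types. Put $Z_1=W\git H$ and $Z_2=\{q=0\}\git H$. The cone $Z_1$ is a local complete intersection, and $Z_2$ is a Cartier divisor in it. Also, $Z_2$ has rational singularities because the quadric does.

The fibre of $\J_nZ_2$ over $0$ thus has dimension at most $(n+1)(d-1)-1$. It is cut out by the $n$ homogeneous equations $\partial q,\dots,\partial^nq$ in the fibre of $\J_nZ_1$ over $0$, which is a cone. The latter fibre therefore has dimension at most $(n+1)d-2$, as required.
\end{proof}

\subsection{Matrices of size two}
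We have $\Mat_2=\C\oplus\mathfrak{sl}_2$, and $\GL_2$ acts on $\mathfrak{sl}_2$ through $\SO_3$. So it suffices to treat $m$ vectors of $\SO_3$. Nichols \cite[Theorem 1.1]{Ni} proves that the invariants of their arcs are generated by the derivatives of inner products and $3\times3$ minors. In other words, $j_{2,m}$ is surjective. Since fewer matrices give a retract, Theorem \ref{T:free} is now a consequence of the next statement.

\begin{proposition}\label{P:five}
The morphism $j_{2,5}$ is injective.
\end{proposition}

We bound the source from above, and the image from below, by the same modules over a current algebra. These modules, the use of Naoi's theorem, and the lower bound by row degrees appear in \cite{Ni}. The new step is the upper bound, for which we realise dual spaces as polynomials in the manner of Feigin and Stoyanovsky \cite{FS}.

Let $U=\C^5$. View five vectors of $\SO_3$ as a matrix with rows $x,y,z\in U$. Let $C=\C[U^3]^{\SO_3}$ and $\cA=\Jinf C$. Denote by $S_\nu$ the simple $\GL(U)$-module attached to a partition $\nu$. A \emph{covariant of type $\nu$} is a $\GL(U)$-invariant element of $S_\nu\otimes C$. Put $\lambda^1=(2)$, $\lambda^2=(2,2)$, $\lambda^3=(1,1,1)$ and $E_p=S_{\lambda^p}$. We have covariants of these three types:
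\[
e_1=x^2+y^2+z^2,\qquad e_2=(x\wedge y)^2+(x\wedge z)^2+(y\wedge z)^2,\qquad e_3=x\wedge y\wedge z.
\]
Here $e_1$ is the Gram matrix $g$, and $e_2$ is its matrix of $2\times2$ minors. Thus $e_2=B(g,g)$ for a symmetric equivariant bilinear map $B$. It is classical that $C$ is multiplicity free, and that the types which occur are the $a\lambda^1+b\lambda^2+c\lambda^3$ with $a,b,c\geq0$. So every covariant is a multiple of a Cartan product $e_1^ae_2^be_3^c$.

Put $d(\nu)=2\nu_1+\nu_2$. Give the coefficients of $e_1(t),e_2(t),e_3(t)$ the levels $d(\lambda^p)=4,6,3$, and let $\cA_{\leq d}$ be spanned by their products of total level at most $d$. This filtration is exhaustive and stable under $\partial$. By the previous paragraph:
\begin{equation}\label{Eq:level}
\begin{gathered}
\text{if $f$ is a covariant of type $\nu$, then $f(t)$ has coefficients in $\cA_{\leq d(\nu)}$,}\\
\text{and $f=0$ if $\nu$ has more than three rows.}
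\end{gathered}
\end{equation}
Let $\bar e_p(t)$ be the symbol of $e_p(t)$ in $\operatorname{gr}\cA$, taken in level $d(\lambda^p)$.

For $p\geq q$, the product $E_p\otimes E_q$ is multiplicity free. Let $\pi_\nu$ be the projection onto a constituent $S_\nu$, and put $o(\nu)=\sum_{i>p}\nu_i$. The Cartan component has $o(\nu)=0$. The other constituents are the following, with $o(\nu)$ as a subscript:
\[
\begin{array}{c|l}
(p,q)&\nu\\\hline
(1,1)&(3,1)_1,\ (2,2)_2\\
(2,1)&(3,2,1)_1,\ (2,2,2)_2\\
(3,1)&(2,1,1,1)_1\\
(2,2)&(4,3,1)_1,\ (4,2,2)_2,\ (3,3,1,1)_2,\ (3,2,2,1)_3,\ (2,2,2,2)_4\\
(3,2)&(3,2,1,1)_1,\ (2,2,1,1,1)_2\\
(3,3)&(2,2,1,1)_1,\ (2,1,1,1,1)_2
\end{array}
\]
For $p=q$, the symmetric square consists of the constituents with $o(\nu)$ even.

\begin{lemma}\label{L:vanish}
The series $\Phi_\nu(s,t)=\pi_\nu(\bar e_p(s)\otimes\bar e_q(t))$ vanishes to order at least $o(\nu)$ along $s=t$.
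\end{lemma}

\begin{proof}
Each $\nu$ in the table has more than three rows or satisfies $d(\nu)<d(\lambda^p)+d(\lambda^q)$. So $\Phi_\nu(t,t)=0$ by \eqref{Eq:level}. If $p=q$, then $\Phi_\nu(t,s)=(-1)^{o(\nu)}\Phi_\nu(s,t)$, so the order of vanishing, if finite, has the parity of $o(\nu)$. Four cases remain. In them, $g$ stands for $g(t)$.

\emph{Case $\nu=(2,2,2)$.} An equivariant map $E_1^{\otimes3}\to S_\nu$ is a multiple of the polarised $3\times3$ minors, hence symmetric. So $\partial_s\Phi_\nu|_{s=t}=\frac23\frac{d}{dt}\Phi_\nu(t,t)=0$.

\emph{Case $\nu=(2,2,1,1,1)$.} On the diagonal, $\partial_t\Phi_\nu$ is the symbol of $2\pi_\nu(e_3\otimes B(g,g'))$. By \eqref{Eq:level}, $e_3\otimes g$ takes values in $S_{(3,1,1)}$. By Pieri's rule, $S_{(3,1,1)}\otimes E_1$ has no constituent with five rows. So this derivative is zero.

For the last two cases, consider an equivariant expression of type $\nu$ with four rows, which is cubic in $g$ and linear in a derivative of $g$. We have $\operatorname{Sym}^3E_1=S_{(6)}\oplus S_{(4,2)}\oplus S_{(2,2,2)}$, and by Pieri's rule only the last summand contributes. By \eqref{Eq:level}, the expression has coefficients in $\cA_{\leq10}$. Its symbol in level $12$ is therefore zero.

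\emph{Case $\nu=(3,2,2,1)$.} The observation applies to $\pi_\nu(B(g',g)\otimes B(g,g))$. So the order is at least $2$, and at least $3$ by parity.

\emph{Case $\nu=(2,2,2,2)$.} The first derivative vanishes in the same way. We can write $\pi_\nu(e_2(s)\otimes e_2(t))=\delta(g(s),g(s),g(t),g(t))$, where $\delta$ is a multiple of the polarised $4\times4$ minors and is symmetric. On the diagonal, the second derivative in $s$ is $2\delta(g'',g,g,g)+2\delta(g',g',g,g)$. Moreover,
\[
3\,\delta(g',g',g,g)=\tfrac{d}{dt}\,\delta(g',g,g,g)-\delta(g'',g,g,g).
\]
All these terms have coefficients in $\cA_{\leq10}$. So the order is at least $3$, and at least $4$ by parity.
\end{proof}

For $\dim U\geq6$, the last row of the table would also contain $(1^6)_3$. This constituent accounts for the kernel found in Proposition \ref{P:noninj}.

\subsection{Modules over the current algebra}
For $\bn=(a,b,c)$, let $(p_1,\dots,p_n)$ consist of $a$ ones, $b$ twos and $c$ threes. Put $E_\bn=\bigotimes_kE_{p_k}$ and $R=\C[t_1,\dots,t_n]$. The Lie algebra $\mathfrak{gl}(U)[t]$ acts on $E_\bn\otimes R$, with $\xi t^r$ acting by $\sum_kt_k^r\xi^{(k)}$. Here the superscript indicates the tensor factor. Let $D_\bn$ be the submodule generated by the product $\bv$ of the highest weight vectors.

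The group $\Sigma=\mathfrak S_a\times\mathfrak S_b\times\mathfrak S_c$ permutes factors and variables simultaneously, and it fixes $D_\bn$ pointwise. The $\lambda^p$ are linearly independent, so suitable diagonal currents multiply $\bv$ by the power sums in each of the three groups of variables. Hence $R^\Sigma D_\bn=D_\bn$, and averaging gives $(RD_\bn)^\Sigma=D_\bn$.

We use the following type $A$ case of Naoi's theorem \cite[Theorem B]{Na}. Let $f_i$ be the lowering Chevalley generators of $\mathfrak{sl}(U)$, and put $f_i(u)=\sum_{r\geq0}(f_it^r)u^{-r-1}$. Let $V_1,\dots,V_n$ be simple modules of highest weights $\ell_k\varpi_{p_k}$. Consider the $\mathfrak{sl}(U)[t]$-module generated by a vector of weight $\sum_k\ell_k\varpi_{p_k}$, subject to being killed by $\mathfrak n_+[t]$, by $t\mathfrak h[t]$, and by the coefficients of the negative powers of $u$ in
\[
u^{L(i,r)}f_i(u)^r,\qquad L(i,r)=\sum_{k:\,p_k=i}\min(r,\ell_k),\qquad r\geq1.
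\]
This module is the fusion product of the $V_k$. In particular, its dimension is $\prod_k\dim V_k$.

\begin{lemma}\label{L:D}
Let $P\in(E_\bn\otimes R)^\Sigma$. Assume that, for all $k\neq l$ and all constituents $\nu$ of $E_{p_k}\otimes E_{p_l}$, the polynomial $\pi_\nu^{(kl)}P$ is divisible by $(t_k-t_l)^{o(\nu)}$. Then $P\in D_\bn$.
\end{lemma}

\begin{proof}
It suffices to show that $P$ lies in $M=RD_\bn$. We first check that $M$ is a free $R$-module. After inverting all differences $t_k-t_l$, interpolation shows that $M$ is stable under each $\xi^{(k)}$. So it becomes the whole localisation of $E_\bn\otimes R$, and its rank is $\dim E_\bn$. Here $\ell_k=2,2,1$ for $p_k=1,2,3$. As $f_i(u)$ acts by $\sum_kf_i^{(k)}/(u-t_k)$, the series
\[
\prod_{k:\,p_k=i}(u-t_k)^{\min(r,\ell_k)}\,f_i(u)^r\,\bv
\]
is a polynomial in $u$. So the image of $\bv$ in $M/R_+M$ satisfies Naoi's relations. It generates this quotient over $\mathfrak{sl}(U)[t]$, because scalar currents act by elements of $R$. By the graded Nakayama lemma, $M$ has at most $\dim E_\bn$ generators, and hence it is free.

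A free module is the intersection of its localisations at primes of height one. We thus only have to prove $P\in M_{\mathfrak p}$ for $\mathfrak p=(t_k-t_l)$, say with $p=p_k\geq q=p_l$. By the Chinese remainder theorem in $R_{\mathfrak p}[t]$, the module $M_{\mathfrak p}$ is stable under
\[
\xi^{(k)}+\xi^{(l)},\qquad(t_k-t_l)\,\xi^{(k)},\qquad\xi^{(i)}\quad(i\neq k,l).
\]
Let $v_p,v_q$ be the highest weight vectors of $E_p,E_q$. Since $E_p\otimes v_q$ generates $E_p\otimes E_q$ under $\mathfrak n_-$, there is a vector $w\in E_p$ of weight $\nu-\lambda^q$ with $\pi_\nu(w\otimes v_q)\neq0$. The partition $\lambda^p$ is a rectangle with $p$ rows. So, by the Poincar\'e--Birkhoff--Witt theorem, $w$ is a combination of vectors obtained from $v_p$ by matrix units with row index $>p$ and column index $\leq p$. By weight, exactly $o(\nu)$ of these are applied.

Using the second kind of operator, we find that $M_{\mathfrak p}$ contains $(t_k-t_l)^{o(\nu)}w\otimes v_q$, tensored with the remaining highest weight vectors. Using the other two kinds and multiplicity freeness, it contains $(t_k-t_l)^{o(\nu)}S_\nu\otimes\bigotimes_{i\neq k,l}E_{p_i}$. This holds for every $\nu$, so $P\in M_{\mathfrak p}$.
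\end{proof}

\subsection{Proof of Proposition \ref{P:five}}
Fix a polynomial degree $h$ and a weight $w$. The component $\cA_{h,w}$ is finite-dimensional. In the sums below, $\bn=(a,b,c)$ satisfies $2a+4b+3c=h$, and $D_{\bn,w}$ is the part of $D_\bn$ of degree $w$ in the $t_k$.

Let $B_\bn\subset\operatorname{gr}\cA$ be the span of the coefficients of $\bigotimes_k\bar e_{p_k}(t_k)$. These subspaces span $\operatorname{gr}\cA$. Applying linear forms to this series embeds the graded dual of $B_\bn$ into $(E_\bn\otimes R)^\Sigma$. By Lemmas \ref{L:vanish} and \ref{L:D}, the image lies in $D_\bn$. Hence
\[
\dim\cA_{h,w}\leq\sum_\bn\dim D_{\bn,w}.
\]

Next, grade $\Jinf\C[U^3]$ by the degrees in $x,y,z$, ordered lexicographically. The leading terms of the $e_p$ are
\[
e_1^\circ=x^2,\qquad e_2^\circ=(x\wedge y)^2,\qquad e_3^\circ=x\wedge y\wedge z.
\]
Let $B^\circ_\bn$ be the span of the coefficients of $\bigotimes_ke^\circ_{p_k}(t_k)$. Each nonzero element of $B_\bn^\circ$ is the leading term of an element of $j(\cA)$, and its degree $a\lambda^1+b\lambda^2+c\lambda^3$ determines $\bn$. The graded dual of $B_\bn^\circ$ embeds into $E_\bn\otimes R$ as before. Its image is stable under $\mathfrak{gl}(U)[t]$, because the $e_p^\circ$ are equivariant. It contains $\bv$, by evaluation at the constant arc for which $x,y,z$ are the first three basis vectors. So it contains $D_\bn$, and
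\[
\dim j(\cA_{h,w})\geq\sum_\bn\dim D_{\bn,w}.
\]
The two inequalities show that $j$ is injective. \qed

\section{Hamiltonian reduction}\label{S:ham}

Let $G=\GL_{\un}$ act on $V=\Rep(\overline Q,\un)$, with symplectic form $\omega$ and moment map $\langle\mu(v),\xi\rangle=\frac12\omega(\xi v,v)$. Then $\Rep(\PP,\un)$ is the scheme $Y=\mu^{-1}(\zeta)$, and \eqref{Eq:ham} is $j_Y$.

\subsection{Local models}
The next lemma is due to Crawley-Boevey \cite[\S4]{CB}; see \cite{CSYZ} for its use with jets of moment maps. We recall the proof, since the scheme structure matters here.

\begin{lemma}\label{L:symp}
At a closed orbit $Gy\subset Y$ with stabiliser $H$, there is a local model of the form $\mu_W^{-1}(0)$, where $W$ is a symplectic $H$-module and $\mu_W$ is its quadratic moment map.
\end{lemma}

\begin{proof}
The subspace $\g y$ is isotropic, as $\zeta$ is invariant. Choose $H$-stable decompositions $\g=\operatorname{Lie}H\oplus\mathfrak m$ and $V=\g y\oplus K\oplus W$, where $K$ is isotropic and dual to $\g y$, and $W$ is orthogonal to both. By Luna's theorem, $G\times^H(y+K+W)\to V$ is excellent near $y$.

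For $\xi\in\operatorname{Lie}H$, we have $\langle\zeta,\xi\rangle=0$ and $\langle\mu(y+k+w),\xi\rangle=\langle\mu_W(w),\xi\rangle$. The $\mathfrak m^*$-component of $\mu-\zeta$ has a differential at $y$ which is bijective on $K$ and zero on $W$. Its zero scheme in $y+K+W$ is therefore smooth at $y$, and its projection to $W$ is \'etale there. By Luna's fundamental lemma \cite{Lu}, this projection is excellent near $y$. We conclude by base change to $Y\subset V$ and to $\mu_W^{-1}(0)\subset W$.
\end{proof}

The obstruction below is the classical limit of the familiar Virasoro element of the $\beta\gamma$-system.

\begin{lemma}\label{L:Vir}
If $H$ acts nontrivially on $W$, then $j$ is not surjective for $\mu_W^{-1}(0)$.
\end{lemma}

\begin{proof}
Passing to a retract, we may assume that $W^H=0$ and $W\neq0$. Put $L=\omega(w,w')$. An arc $h$ of $H$ changes $L$ by $\omega(w,h^{-1}h'w)$, which lies in the ideal generated by $\mu_W$. So $L$ is an invariant of $\Jinf\C[\mu_W^{-1}(0)]$.

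The component of $\Jinf\C[W]$ of degree $2$ and weight $1$ is $W^*\otimes W^*$. There are no linear invariants. So, in this component, both the differential ideal of $\mu_W$ and the image of $j$ are spanned by derivatives of quadratic forms. These are symmetric tensors, whereas $L$ is a nonzero skew tensor.
\end{proof}

\subsection{Proof of Theorem \ref{T:ham}}
The singular locus of $Y$ is closed and $G$-stable. So $Y$ is smooth if and only if it is smooth along every closed orbit. Consider the local model of Lemma \ref{L:symp} at such an orbit. The group $H$ is a product of general linear groups, hence connected.

If $H$ acts trivially on $W$, then the model is $W$ itself. It is smooth and its morphism $j$ is the identity. Otherwise $\mu_W\neq0$. The model is then defined by nonzero quadrics, so it is singular at $0$, and its morphism $j$ is not surjective by Lemma \ref{L:Vir}. The theorem follows from Lemma \ref{L:local}. \qed

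\section{Open problems}\label{S:open}

Theorem \ref{T:free} decides whether the cube of a free algebra closes, apart from one case.

\begin{problem}
Is $j_{4,2}$ an isomorphism?
\end{problem}

For $N\leq2$, the morphism $j_{\AA,N}$ is surjective for every smooth algebra. Indeed, up to trivial summands, a local model is a space of tuples of $2\times2$ matrices or a sum of vectors and covectors of $\GL_1$, and \cite{Ni,LS} apply. For every $N\geq4$, surjectivity fails for the free algebra on four generators. So the only dimension for which the question is open uniformly in $\AA$ is $N=3$.

\begin{problem}
Is $j_{\AA,3}$ surjective for every smooth algebra $\AA$? Is $j_{N,m}$ surjective for $m=2$ and $4\leq N\leq7$, or for $m=3$ and $N=4,5$?
\end{problem}

\begin{thebibliography}{DFMM}

\bibitem[Bo]{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

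\bibitem[BFM]{BFM} T. Bozec, M. Fairon, A. Moreau, \emph{Functorial constructions related to double Poisson vertex algebras}, arXiv preprint (2023).

\bibitem[CSYZ]{CSYZ} I. Coman, M. Shim, M. Yamazaki, Y. Zhou, \emph{Chiralization of quiver varieties}, arXiv:2606.23807.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.

\bibitem[DFMM]{DFMM} I. Dumanski, E. Feigin, I. Makedonskyi, I. Makhlin, \emph{On reduced arc spaces of toric varieties}, Algebra Number Theory 19 (2025).

\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[LB]{LB} L. Le Bruyn, \emph{Noncommutative geometry and Cayley-smooth orders}, Chapman \& Hall/CRC, 2008.

\bibitem[LP]{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

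\bibitem[LSS]{LSS} A. Linshaw, G. Schwarz, B. Song, \emph{Jet schemes and invariant theory}, Ann. Inst. Fourier 65 (2015), 2571--2599.

\bibitem[LS]{LS} A. Linshaw, B. Song, \emph{Standard monomials and invariant theory for arc spaces I: general linear group}, Commun. Contemp. Math. 26 (2024).

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem[Mu]{Mu} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001), 397--424.

\bibitem[Na]{Na} K. Naoi, \emph{Tensor products of Kirillov--Reshetikhin modules and fusion products}, Int. Math. Res. Not. (2017); arXiv:1604.02577.

\bibitem[Ni]{Ni} N. M. Nichols, \emph{A first fundamental theorem for special orthogonal arcs}, arXiv:2612.39983.

\bibitem[RT]{RT} M. Ra\"is, P. Tauvel, \emph{Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math. 425 (1992), 123--140.

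\bibitem[Te]{Te} Y. Teranishi, \emph{The ring of invariants of matrices}, Nagoya Math. J. 104 (1986), 149--161.

\end{thebibliography}

\end{document}
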